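\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Holomorphic sectional curvature and families of tori]
{Nonpositive holomorphic sectional curvature and families of tori
on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian metric, holomorphic sectional curvature, torus fibration,
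canonical bundle}
\subjclass[2020]{Primary: 53C55; Secondary: 32Q05, 32J18.}

\begin{abstract}
We determine the Hermitian metrics of nonpositive holomorphic sectional
curvature on compact complex manifolds covered by complex tori, with no
K\"ahler assumption on the metric or on the manifold. On a finite \'etale cover
the tori form a regular foliation, their orthogonal complement is holomorphic,
and the whole curvature tensor comes from the space of leaves. As a
consequence, nonpositive curvature forces the canonical bundle to be nef for
smooth torus fibrations over K\"ahler manifolds, and semiample for threefolds
of algebraic dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Hermitian manifold $(X,\omega)$, with Chern connection $\nabla$ and
Chern curvature $\Theta$. Its holomorphic sectional curvature is the function
\[
\HSC_\omega(v)=\frac{\langle\Theta(v,\bar v)v,v\rangle_\omega}{|v|^4_\omega}
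\]
on nonzero holomorphic tangent vectors. When $\omega$ is not K\"ahler, this
function sees only the symmetric part of $\Theta$. It may even vanish
identically on a compact manifold whose curvature does not \cite{QT26a}.

For compact $X$, strict negativity is now understood. Wu--Yau \cite{WY16} and
Tosatti--Yang \cite{TY17} showed that it makes $K_X$ ample if $\omega$ is
K\"ahler, and Qin--Tian \cite{QT26b} have recently removed the K\"ahler
hypothesis. Under the weaker condition $\HSC_\omega\le0$ one expects two
things: $K_X$ should be nef, and its failure to be ample should be explained by
flat pieces of $X$. Nefness holds for K\"ahler metrics \cite{TY17}, and more
generally for Hermitian metrics on K\"ahler manifolds, by a theorem of Tang
\cite{Tan26}. The second expectation is a version of Yau's splitting
conjecture. For K\"ahler metrics it was established by Wu--Zheng \cite{WZ02}
and Liu \cite{Liu14} under nonpositivity of the bisectional curvature. It was
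then studied for the holomorphic sectional curvature by Heier--Lu--Wong--Zheng
\cite{HLWZ18} and in the recent preprints \cite{A26,B26}. In all these works
the flat pieces are complex tori, up to finite covers.

Outside the K\"ahler world, families of tori are also the first obstacle to
nefness. Take a flat hyperk\"ahler torus of real dimension $4m$, and pull back
its twistor family by a nonconstant map $g\colon C\to\mathbb P^1$, where $C$ is
a compact curve of positive genus. The result is one of the manifolds of
Blanchard, Calabi and Sommese \cite{Bla56,Cal58,Som75}. It contains no rational
curve, yet its canonical bundle is the pull-back of
$K_C\otimes g^*\mathcal O(-2m)$, which has negative degree for large $m$.
Thus the usual way to deduce nefness from the sign of the curvature, through
the absence of rational curves, breaks down. We are led to the following class
of manifolds.

\begin{definition}\label{def:covered}
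A compact connected complex manifold $X$ of dimension $n$ is \emph{covered by
$k$-dimensional tori}, where $1\le k\le n$, if there are surjective holomorphic
maps between compact connected complex manifolds
\[
X\xleftarrow{\ \mu\ }Z\xrightarrow{\ \phi\ }B,\qquad\dim Z=n,
\]
such that, over a dense Zariski open subset of $B$, the map $\phi$ is a
submersion whose fibres are complex tori of dimension $k$.
\end{definition}

The family may have singular fibres and base points, and several of its members
may pass through a general point. Every manifold of algebraic dimension $n-1$
is covered by elliptic curves, with $\mu$ bimeromorphic
\cite[Theorem 12.4]{Uen75}. Our main result solves the structure problem for
all manifolds covered by tori.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a compact connected Hermitian manifold with
$\HSC_\omega\le0$, covered by $k$-dimensional tori. After replacing $X$ by a
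finite \'etale cover, which is not needed if $\mu$ is bimeromorphic, there is
an orthogonal holomorphic splitting $T_X=E\oplus E^\perp$ with the following
properties.
\begin{enumerate}
\item The bundle $E$ has rank $k$ and is Chern flat. It is tangent to a
foliation with compact leaves, whose general leaves are the images of the
given tori. The space of leaves is a compact complex orbifold $Y$.
\item Let $\pi\colon X\to Y$ be the projection. There is a Hermitian orbifold
metric $\omega_Y$ with $\HSC_{\omega_Y}\le0$ for which
$d\pi\colon E^\perp\to\pi^*T_Y$ is an isometry.
\end{enumerate}
In particular, $\Theta(T_X,\omega)=0\oplus\pi^*\Theta(T_Y,\omega_Y)$.
\end{theorem}

The last formula shows that, conversely, (1) and (2) imply $\HSC_\omega\le0$.
So the theorem describes exactly the metrics in question. It has the following
consequences for the canonical bundle.

\begin{corollary}\label{cor:nef}
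Let $X$ be a compact connected complex manifold of dimension $n$ carrying a
Hermitian metric of nonpositive holomorphic sectional curvature.
\begin{enumerate}
\item[(a)] If $X\to B$ is a holomorphic submersion onto a K\"ahler manifold and
its fibres are tori of positive dimension, then it is a holomorphic fibre
bundle and $K_X$ is nef.
\item[(b)] If $n\in\{2,3\}$ and $X$ has algebraic dimension $n-1$, then $K_X$
is semiample.
\end{enumerate}
\end{corollary}

For instance, none of the manifolds of Blanchard, Calabi and Sommese above
admits such a metric.

The closest earlier statements are those of \cite{HLWZ18,A26,B26}, in which
$\omega$ is K\"ahler. Under that assumption all the tori have the same volume,
by Stokes' theorem. In our setting constancy of the volume is the main point.
We obtain it by showing that the curvature condition makes the logarithm of the
volume plurisubharmonic on the parameter space, and we then read the theorem
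off the equality case. The computation is carried out after averaging the
metric over translations. This is legitimate because nonpositive curvature is
preserved under sums, an observation which goes back to Grauert--Reckziegel
\cite{GR65} and Wu \cite{Wu73}.

Our method needs compact flat subvarieties, and it does not settle the general
problem of nefness, which we record here.

\begin{question}
Is $K_X$ nef for every compact Hermitian manifold $(X,\omega)$ with
$\HSC_\omega\le0$?
\end{question}

\section{Reduction to a volume inequality}

For a semipositive $(1,1)$-form $\sigma$ and a holomorphic tangent vector $v$,
let $\sigma(v)$ be the squared length of $v$. We say that a smooth semipositive
form $\sigma$ is \emph{subharmonic along discs} if
$s\mapsto\sigma(f'(s))$ is subharmonic for every holomorphic map $f$ from a
disc. This property is preserved by holomorphic pull-back and by averaging. For
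a Hermitian metric one has
\[
\partial_s\partial_{\bar s}|f'|^2_\omega
=|\nabla_sf'|^2_\omega-\langle\Theta(f',\overline{f'})f',f'\rangle_\omega .
\]
Since we may prescribe $f'(0)$ and require $\nabla_sf'(0)=0$, the metric
$\omega$ is subharmonic along discs if and only if $\HSC_\omega\le0$.

Call $v\in\C^k$ \emph{irrational} for a torus $F=\C^k/\Lambda$ if the line
$\C v$ has dense image in $F$. By Kronecker's theorem such vectors are dense
in $\C^k$.

\begin{lemma}\label{lem:torus}
On a complex torus, every form which is subharmonic along discs is invariant
under translations.
\end{lemma}

\begin{proof}
Let $v$ be a constant vector field. The function $\sigma(v)$ is bounded and
subharmonic on each line $w+\C v$, so it is constant on that line. If $v$ is
irrational, then $\sigma(v)$ is constant on the torus. The same follows for all
$v$ by continuity.
\end{proof}

Everything will be deduced from the next statement, which is local on the base.

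\begin{proposition}\label{prop:key}
Let $\phi\colon W\to\D$ be a proper holomorphic submersion onto a disc, whose
fibres $W_t$ are $k$-dimensional tori. Let $\sigma$ be a form on $W$ which is
subharmonic along discs and positive definite on the fibres. Put
$\V(t)=\int_{W_t}\sigma^k$. Then
\begin{equation}\label{eq:key}
\partial_t\partial_{\bar t}\log\V\ge0.
\end{equation}
If equality holds everywhere, then the $\sigma$-orthogonal projection
$\theta\colon T_W\to T_{W/\D}$ is holomorphic, the metric induced on $T_{W/\D}$
is flat, and
\[
\sigma=|\theta|^2+\phi^*c
\]
for a smooth semipositive form $c$ on $\D$.
\end{proposition}

We assume this for the moment and prove the theorem. Put $\sigma=\mu^*\omega$.
Let $B_0\subset B$ be a dense Zariski open set over which $\phi$ is a
submersion with torus fibres, none of them contained in the critical set of
$\mu$. Put $Z_0=\phi^{-1}(B_0)$. The restriction of $\sigma$ to a fibre over
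$B_0$ is positive definite at some point, hence at every point by
Lemma~\ref{lem:torus}.

\begin{lemma}\label{lem:volume}
The function $\V(b)=\int_{\phi^{-1}(b)}\sigma^k$ is constant on $B_0$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:key} to the pull-back of the family by holomorphic discs in
$B_0$, we see that $\log\V$ is plurisubharmonic. Let $B'$ be the set of points
whose fibre has dimension greater than $k$. As $Z$ is irreducible, $B'$ is
analytic of codimension at least two. Over $B\setminus B'$ the map $\phi$ is
proper and equidimensional, so the integral of a smooth form over its fibres,
counted with multiplicities, is continuous \cite[\S3.3]{Kin71}. Thus $\log\V$
is locally bounded above near every point of $B\setminus B'$, and it extends to
a plurisubharmonic function there. It then extends across $B'$, because of the
codimension. Since $B$ is compact and connected, it is constant.
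\end{proof}

We are therefore in the equality case of Proposition~\ref{prop:key} over every
disc of $B_0$. Let $\theta\colon T_{Z_0}\to T_{Z_0/B_0}$ be the
$\sigma$-orthogonal projection. Each tangent vector $\xi$ of $Z_0$ is tangent
to the family over some disc. Hence $\bar\partial\theta$ and the curvature of
$T_{Z_0/B_0}$ vanish on all pairs $(\xi,\bar\xi)$, and so they vanish
identically. For the same reason,
\begin{equation}\label{eq:split}
\sigma=|\theta|^2+\phi^*c\quad\text{on }Z_0,
\end{equation}
where $c$ is a smooth semipositive form on $B_0$. Let $Z_1\subset Z_0$ be the
dense Zariski open set where $\mu$ is a local biholomorphism, that is, where
$\sigma>0$. By \eqref{eq:split} it is a union of fibres of $\phi$. On $Z_1$ the
endomorphism $\theta$ is holomorphic and self-adjoint, so it is parallel for
the Chern connection of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
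For $z\in Z_1$, let $\Pi_z$ be the orthogonal projection of $T_{X,\mu(z)}$
corresponding to $\theta_z$. Over the dense Zariski open set
$X_0=X\setminus\mu(Z\setminus Z_1)$, the map $\mu$ is a finite connected
\'etale cover. For $x\in X_0$, consider the finite set
\[
\mathcal P_x=\{\Pi_z\mid\mu(z)=x\}.
\]
Parallel transport along a path in $X_0$ from $x$ to $y$ maps $\mathcal P_x$
onto $\mathcal P_y$. The complement of $X_0$ has real codimension at least two,
so any smooth path in $X$ from $x$ to $y$ is a $C^1$ limit of paths in $X_0$
with the same ends. Thus the same is true of transport along all paths in $X$.
Consequently $\mathcal P_x$ is a finite orbit of the holonomy group of $X$.

The identity component of the holonomy group fixes each point of this orbit.
Hence, after extending the sets $\mathcal P_x$ to all $x\in X$ by parallel
transport, their union is a finite connected \'etale cover $\widetilde X$ of
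$X$, with a tautological parallel projection $\Pi$. This cover is trivial if
$\mu$ is bimeromorphic. The map $z\mapsto\Pi_z$ is a lift
$\tilde\mu\colon Z_1\to\widetilde X$ of $\mu$, and its image is open and dense.
From now on we write $X$ for $\widetilde X$.

Let $E$ be the image of $\Pi$. Since $\Pi$ is parallel, $E$ and $E^\perp$ are
holomorphic subbundles. On $\tilde\mu(Z_1)$ the bundle $E$ is flat and
integrable. By \eqref{eq:split}, the metric on $T_X/E\cong E^\perp$ is there
locally pulled back from the space of leaves. These properties are expressed by
the vanishing of smooth tensors, so they hold on all of $X$.

A leaf which meets $\tilde\mu(Z_1)$ is the image of a fibre of $\phi$. By
Lemma~\ref{lem:volume}, the volumes of these leaves are bounded by a constant
$v_0$. We claim that every leaf $L$ has volume at most $v_0$. Otherwise $L$
contains finitely many disjoint compact pieces of plaques of total volume
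greater than $v_0$. Join them by paths in $L$. Following these paths, we find
disjoint pieces of total volume greater than $v_0$ in every leaf passing close
enough to a given point of $L$. This contradicts the density of
$\tilde\mu(Z_1)$.

As $X$ is compact, a leaf of finite volume is compact. A foliation by compact
leaves of bounded volume has finite holonomy, and its space of leaves $Y$ is
Hausdorff and is locally the quotient of a transversal by a holonomy group
\cite{Eps76}. So $Y$ is a compact complex orbifold, and the metric of $E^\perp$
descends to an orbifold metric $\omega_Y$. We have obtained a holomorphic
isometry $T_X\cong E\oplus\pi^*T_Y$ with $E$ flat, whence the formula for
$\Theta$. Finally, $\HSC_{\omega_Y}(d\pi(v))=\HSC_\omega(v)\le0$ for every
nonzero $v\in E^\perp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nef}]
(a) Here $Y=B$. Lifting holomorphic coordinate vector fields of $B$ to
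$E^\perp$ and composing their flows gives local holomorphic trivializations.
The theorem of Tang \cite[Theorem 1.1(1)]{Tan26} says that a compact K\"ahler
manifold with a Hermitian metric of nonpositive holomorphic sectional curvature
has nef canonical bundle. So $K_B$ is nef. As
$K_X\cong\det E^*\otimes\pi^*K_B$ and $E$ is flat, $K_X$ is nef too.

(b) Apply the theorem to the algebraic reduction. Then $Y$ is a Moishezon
orbifold of dimension one or two, and $K_X\cong E^*\otimes\pi^*K_Y$, where
$K_Y$ is the orbifold canonical bundle.

Over a dense Zariski open subset of $Y$ the fibration is locally trivial, as in
(a), and its fibres are flat elliptic curves of the same area. Their period
vectors are thus local holomorphic sections of $E$ of constant length, and so
they are parallel. The holonomy of $E$ therefore preserves a lattice in $\C$.
Removing a proper analytic subset of $X$ does not change this holonomy group,
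so $E^{\otimes12}$ is trivial. It remains to show that $K_Y$ is semiample.

Let $\mathcal C$ be a compact connected orbifold curve with a nonconstant
orbifold map to $Y$. The induced metric has nonpositive Gauss curvature outside
its finitely many zeros. The Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\deg K_{\mathcal C}\ge0.
\end{equation}
This settles the case $\dim Y=1$.

If $\dim Y=2$, the underlying space of $Y$ is a Moishezon surface with rational
singularities, hence projective \cite{Art62}, and $K_Y$ is the log canonical
class of a klt pair on it. By abundance for log surfaces \cite{Fuj12}, it is
enough to prove that $K_Y$ is nef. Suppose that it is not. By the cone and
contraction theorems, either there is an irreducible curve $C$ with
$K_Y\cdot C<0$ and $C^2\le0$, or $-K_Y$ is ample.

In the first case, regard $C$ as a reduced suborbifold, and let $\mathcal C$ be
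its normalization. Adjunction in the orbifold charts gives
$\deg K_{\mathcal C}\le(K_Y+C)\cdot C<0$, which contradicts \eqref{eq:GB}.

In the second case, $Y$ has a K\"ahler orbifold metric $g$ of positive Ricci
curvature, by the orbifold version of Yau's theorem \cite{Fau19}. We use the
integrated Chern--Lu identity of Qin--Tian \cite{QT26a}, in the form given by
Wan \cite[\S\S2--3]{Wan26}. It implies that, on a compact manifold,
\[
\int\langle\Ric(g),h\rangle_g\,dV_g\le0
\]
whenever $g$ is K\"ahler and $h$ is Hermitian with $\HSC_h\le0$. Its proof
consists of a pointwise identity and Stokes' theorem, so it applies to compact
orbifolds. Taking $h=\omega_Y$ gives a contradiction.
\end{proof}

\section{Proof of the volume inequality}

We now prove Proposition~\ref{prop:key}. After shrinking $\D$, we may choose a
holomorphic section of $\phi$ and a holomorphic frame of $\phi_*T_{W/\D}$. Then
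\[
W=(\D\times\C^k)/\Lambda,
\]
with coordinates $(t,w)$, where the lattice $\Lambda_t$ is generated by
holomorphic maps $\lambda_1,\dots,\lambda_{2k}\colon\D\to\C^k$. By
Lemma~\ref{lem:torus}, the metric on $W_t$ is given by a positive Hermitian
matrix $G(t)$. We write $\langle u,v\rangle=v^*u$ and $|u|_G^2=u^*Gu$, and we
denote partial derivatives by subscripts.

For $x\in\mathbb R^{2k}/\mathbb Z^{2k}$, the translation
\[
\tau_x(t,w)=\Bigl(t,\,w+\sum_jx_j\lambda_j(t)\Bigr)
\]
is a holomorphic automorphism of $W$. The average
$\rho=\int\tau_x^*\sigma\,dx$ is therefore subharmonic along discs, and it
agrees with $\sigma$ on the fibres. Completing the square, we write
\begin{equation}\label{eq:rho}
\rho=|\theta|_G^2+c(t)|dt|^2,\qquad\theta=dw-a(t,w)\,dt .
\end{equation}
For now, $\theta$ is the projection onto $T_{W/\D}$ defined by $\rho$. We shall
see at the end that $\rho=\sigma$ in the equality case.

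The invariance of $\theta$ reads
$a(t,w+\sum x_j\lambda_j)=a(t,w)+\sum x_j\lambda_j'$. Hence
\[
a(t,w)=A(t)w+M(t)\bar w+\alpha(t),
\]
where $\alpha$ is a smooth vector valued function and the matrices $A$ and $M$
are determined by
\begin{equation}\label{eq:AM}
A\lambda_j+M\bar\lambda_j=\lambda_j',\qquad j=1,\dots,2k.
\end{equation}
The matrix $M$ represents the Kodaira--Spencer class of the family.
Differentiate \eqref{eq:AM} in $\bar t$ and use its conjugate. This gives
$(A_{\bar t}+M\bar M)\lambda_j+(M_{\bar t}+M\bar A)\bar\lambda_j=0$ for all
$j$, and therefore
\begin{equation}\label{eq:structure}
A_{\bar t}=-M\bar M,\qquad M_{\bar t}=-M\bar A .
\end{equation}

These formulas hold in any holomorphic frame. Fix $t_0\in\D$ and choose the
frame so that
\[
G(t_0)=I,\qquad G_t(t_0)=0 .
\]
Put $P=G_{t\bar t}(t_0)$, so that $-P$ is the curvature of $G$ at $t_0$. Put
also $\beta=\alpha_{\bar t}+M\bar\alpha$.

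\begin{lemma}\label{lem:test}
There is a function $C\colon\C\to\mathbb R$ such that, at $t_0$ and for all
$\zeta\in\C$ and $v\in\C^k$,
\begin{multline}\label{eq:test}
|M\bar v+\beta|^2+\langle Pv,v\rangle+C(\zeta)\\
+2\re\bigl\langle M(\bar Mv+\bar\beta)-\zeta(M\bar v+\beta)
-M_t\bar v-\beta_t,\;v\bigr\rangle\ge0 .
\end{multline}
\end{lemma}

\begin{proof}
Let $f(s)=(t(s),w(s))$ be a holomorphic disc, and put
$u=\theta(f')=w'-at'$. By \eqref{eq:structure} we have
$a_{\bar t}=-M\bar a+\beta$, so
\begin{equation}\label{eq:dbar}
u_{\bar s}=-t'\bigl(a_{\bar t}\,\overline{t'}+M\overline{w'}\bigr)
=-t'\bigl(M\bar u+\overline{t'}\beta\bigr).
\end{equation}
We differentiate in $s$, using \eqref{eq:dbar} again to compute
$(\bar u)_s=\overline{u_{\bar s}}$:
\[
u_{s\bar s}=-t''\bigl(M\bar u+\overline{t'}\beta\bigr)
-(t')^2\bigl(M_t\bar u+\overline{t'}\beta_t\bigr)
+|t'|^2M\bigl(\bar Mu+t'\bar\beta\bigr).
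\]
Take $t(s)=t_0+s+\zeta s^2/2$ and $w(0)=0$. Choose $w'(0)$ so that $u(0)=v$,
and then $w''(0)$ so that $u_s(0)=0$. At $s=0$ we get
\[
\partial_s\partial_{\bar s}|u|^2_G
=|u_{\bar s}|^2+2\re\langle u_{s\bar s},v\rangle+\langle Pv,v\rangle .
\]
The value at $0$ of $\partial_s\partial_{\bar s}\bigl(c(t)|t'|^2\bigr)$ does
not depend on $v$, and we call it $C(\zeta)$. Now \eqref{eq:test} is the
inequality $\partial_s\partial_{\bar s}\,\rho(f')\ge0$ at $s=0$.
\end{proof}

\begin{lemma}\label{lem:skew}
At $t_0$ the matrix $M$ is skew-symmetric, and $P\ge MM^*$.
\end{lemma}

\begin{proof}
Replace $v$ by $Nv$ in \eqref{eq:test}, divide by $N^2$, and let
$N\to+\infty$. We obtain
\begin{equation}\label{eq:quadratic}
|M\bar v|^2+\langle Pv,v\rangle+2\re\langle M\bar Mv,v\rangle
-2\re\langle(\zeta M+M_t)\bar v,v\rangle\ge0 .
\end{equation}
Since $\zeta$ is arbitrary, $\langle M\bar v,v\rangle=0$ for every $v$. This
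says that $M$ is skew-symmetric, or equivalently that $\bar M=-M^*$. Thus
\[
|M\bar v|^2=|M^*v|^2,\qquad\langle M\bar Mv,v\rangle=-|M^*v|^2 .
\]
Replacing $v$ by $iv$ reverses the sign of the last term of
\eqref{eq:quadratic} and leaves the other terms unchanged. Adding the two
inequalities, we find $\langle Pv,v\rangle\ge|M^*v|^2$.
\end{proof}

Next we compute the volume. Let $\Omega$ be the square matrix of size $2k$
whose $j$-th column is $(\lambda_j,\bar\lambda_j)$. The argument of
$\det\Omega$ is constant, and $\V$ is a constant multiple of
$\det G\cdot|\det\Omega|$. By \eqref{eq:AM},
\[
\Omega_t=\begin{pmatrix}A&M\\0&0\end{pmatrix}\Omega,
\qquad\text{so}\qquad\partial_t\log|\det\Omega|=\tr A .
\]
Combining this with \eqref{eq:structure} and Lemma~\ref{lem:skew}, we get at
$t_0$
\begin{equation}\label{eq:laplacian}
\partial_t\partial_{\bar t}\log\V
=\tr P-\tr(M\bar M)=\tr P+\tr(MM^*)\ge2\tr(MM^*)\ge0 .
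\end{equation}
As $t_0$ was arbitrary, \eqref{eq:key} is proved.

From now on we suppose that $\log\V$ is harmonic.

\begin{lemma}\label{lem:equality}
The metric $G$ is flat, and the form $\theta$ of \eqref{eq:rho} is holomorphic.
\end{lemma}

\begin{proof}
By \eqref{eq:laplacian}, at each point $t_0$ we have $M=0$ and $\tr P=0$. Since
$P\ge0$, it follows that $P=0$. Both conclusions are independent of the frame.
So $M$ vanishes identically and $G$ is flat. Inequality \eqref{eq:test} becomes
\[
|\beta|^2+C(\zeta)-2\re\langle\zeta\beta+\beta_t,v\rangle\ge0 .
\]
This holds for all $v$, so $\zeta\beta+\beta_t=0$ for every $\zeta$. Hence
$\beta=0$. We conclude that $a_{\bar w}=M=0$ and
$a_{\bar t}=-M\bar a+\beta=0$.
\end{proof}

It remains to undo the averaging.

\begin{lemma}\label{lem:invariant}
One has $\sigma=\rho$.
\end{lemma}

\begin{proof}
Since $G$ is flat, we can choose the holomorphic frame so that $G=I$ on the
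whole disc. Write
\[
\sigma=|\theta|^2+2\re\langle p\,dt,\theta\rangle+e\,|dt|^2,
\]
with smooth functions $p\colon W\to\C^k$ and $e\colon W\to\mathbb R$. The forms
$\theta$ and $dt$ are invariant under the translations $\tau_x$. So the means
of $p$ and $e$ over $W_t$ are $0$ and $c(t)$, respectively.

Fix $(t_0,w_0)$ and $v\in\C^k$. For small $\varepsilon\in\C$, let
$f_\varepsilon(s)=(t_0+\varepsilon s,w(s))$, where $w$ solves the holomorphic
linear differential equation
\[
w'=v+\varepsilon\,a(t_0+\varepsilon s,w),\qquad w(0)=w_0 .
\]
Then $\theta(f_\varepsilon')=v$ identically. As $\varepsilon\to0$, the maps
$f_\varepsilon$ converge to the line $f_0(s)=(t_0,w_0+sv)$, uniformly on
compact subsets of $\C$. The function
\begin{equation}\label{eq:eps}
\sigma(f_\varepsilon')-|v|^2
=2\re\bigl(\varepsilon\langle p\circ f_\varepsilon,v\rangle\bigr)
+|\varepsilon|^2\,e\circ f_\varepsilon
\end{equation}
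is subharmonic.

Divide \eqref{eq:eps} by $|\varepsilon|$, and let $\varepsilon\to0$ along the
real axis and along the imaginary axis. The real and imaginary parts of
$\langle p\circ f_0,v\rangle$ are then, up to sign, bounded subharmonic
functions on $\C$, so they are constant. If $v$ is irrational for $W_{t_0}$, it
follows that $\langle p,v\rangle$ is constant on $W_{t_0}$, and hence equal to
its mean, which is zero. Such vectors are dense and $t_0$ is arbitrary, so
$p=0$ on $W$.

Now divide \eqref{eq:eps} by $|\varepsilon|^2$. In the limit, $e\circ f_0$ is
bounded and subharmonic, hence constant. Taking $v$ irrational again, we obtain
$e=c(t_0)$ on $W_{t_0}$.
\end{proof}

Lemmas~\ref{lem:equality} and~\ref{lem:invariant}, together with
\eqref{eq:rho}, give the equality case of Proposition~\ref{prop:key}. This
completes the proof.

\begin{remark}
For K\"ahler metrics, the splitting of Theorem~\ref{thm:main} is parallel for
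the Levi-Civita connection, so $X$ is locally a metric product. This fails in
general. The Iwasawa manifold is a Chern flat elliptic bundle over an abelian
surface, and its distribution $E^\perp$ is not integrable. Nor can one always
reach a principal bundle by passing to a finite cover. Indeed, suitable
Nakamura quotients of $\C\ltimes\C^2$ \cite{Nak75}, with the Chern flat metric
\[
|dt|^2+|e^{-t}dw_1|^2+|e^tdw_2|^2,
\]
are bundles of two-dimensional tori over an elliptic curve with infinite
monodromy.
\end{remark}

\begin{remark}
On a compact elliptic surface, every Hermitian metric $\omega$ with
$\HSC_\omega\le0$ is K\"ahler. To see this, work near a smooth fibre in a frame
with $G=1$. Since $M=0$, the ratio $\lambda_2/\lambda_1$ is constant. Since the
area is constant too, $|\lambda_1|$ is constant, and hence so are $\lambda_1$
and $\lambda_2$. Thus $A=0$ and $\theta=dw-\alpha(t)\,dt$ with $\alpha$
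holomorphic, so $\theta$ is closed. By \eqref{eq:split}, $d\omega=0$ on a dense
open set, and therefore everywhere. In particular, no non-K\"ahler elliptic
surface carries a Hermitian metric of nonpositive holomorphic sectional
curvature.
\end{remark}

\end{document}
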